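\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino,fullpage,amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\Diamond$\medskip}

\newcommand{\bA}{\mathtt{A}}
\newcommand{\bC}{\mathtt{C}}
\newcommand{\bG}{\mathtt{G}}
\newcommand{\bU}{\mathtt{U}}
\newcommand{\br}{\operatorname{bar}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eb}{\textsc{Energy Barrier}}

\title{Reconfiguration of RNA secondary structures:\\
the energy barrier problem is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy barrier problem for a single RNA strand. Given two pseudoknot-free
secondary structures and a number $k$, it asks whether one can be turned into the other by
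adding and removing base pairs one at a time, without the energy ever rising more than $k$
above its initial value.

Ma\v{n}uch et al.\ proved that this problem is NP-complete if only the base pairs of the two
given structures may be used. Without this restriction its complexity remained open. We prove
that it is PSPACE-complete. When each pair contributes $-1$ to the energy, it is even
PSPACE-hard to tell barrier $1$ from barrier $N^{1-\varepsilon}$ on strands of length $N$.
Hardness extends to a class of energy functions with stacking and loop terms. We also
construct strands on which every pathway of optimal barrier has length $2^{\Omega(N)}$.

\medskip
\noindent\textbf{Keywords:} reconfiguration, RNA folding, energy barrier, circle graphs,
PSPACE-completeness.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, we are given two feasible solutions of the same instance and we
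ask whether they are linked by a sequence of small changes that preserve feasibility. Such
questions have been studied for colorings, satisfying assignments, independent sets and many
other objects; see the surveys~\cite{Heuvel,Nishimura}. This paper is about one that comes
from molecular biology and molecular programming: the refolding of an RNA molecule.

A \emph{strand} is a word over $\{\bA,\bC,\bG,\bU\}$. It folds by forming \emph{base pairs}
$\bA\bU$ and $\bG\bC$ (the Watson--Crick pairs) and, in some models, $\bG\bU$ (the wobble
pair). A \emph{structure} is a set of disjoint base pairs no two of which cross. Each
structure $S$ has an energy $E(S)$. In the \emph{pair-counting model}, $E(S)=-|S|$, and a
structure of minimum energy can be found in polynomial time~\cite{NJ}.

A \emph{pathway} of length $\ell$ is a sequence of structures $S_0,\dots,S_\ell$, each
obtained from the previous one by adding or removing one pair. Its \emph{barrier} is
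$\max_i E(S_i)-E(S_0)$. We write $\br(S,T)$ for the smallest barrier of a pathway from $S$
to $T$. This quantity is a standard indicator of how slowly the molecule passes from $S$ to
$T$. The problem we consider is the following.

\smallskip
\noindent\eb\\
\textbf{Input:} A strand, two of its structures $S$ and $T$, a number $k$.\\
\textbf{Output:} Is $\br(S,T)\le k$?

\paragraph{Energy barriers.}
The study of barriers in the pair-counting model goes back to Morgan and Higgs~\cite{MH}.
Most complexity results concern \emph{direct} pathways, which only use pairs of $S\cup T$.
Ma\v{n}uch, Thachuk, Stacho and Condon~\cite{MTSC} proved that the direct version is
NP-complete, and Bayegan and Clote~\cite{BC} extended the hardness to direct pathways with
shift moves. Bulteau, Marchand and Ponty~\cite{BMP} gave parameterized algorithms for the
direct version by viewing it as the reconfiguration of independent sets in a bipartite graph.

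A real molecule may form temporary pairs, and these can lower the barrier considerably.
Mathieson and Condon~\cite{MC} showed that on a strand with only two complementary letters,
barrier $2$ always suffices between structures of minimum energy. They pointed out that for
four letters it is unknown whether optimal pathways can be found efficiently. For systems of
many interacting strands the problem is PSPACE-complete~\cite{Thachuk,TC}, but for one strand
we are not aware even of a proof of NP-hardness.

A related question is how long a low-barrier pathway may have to be, since this limits the
computation that a single molecule can perform. Condon, Kirkpatrick and
Ma\v{n}uch~\cite{CKM} designed strands whose low-barrier pathways have superlinear length, in
a model that rewards stacked pairs. We know of no earlier superpolynomial bound for one
strand.

\paragraph{Our contribution.}
We settle the complexity of the problem. All our results hold for any fixed minimum hairpin
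size and, unless stated otherwise, both with and without wobble pairs. The length of the
strand is denoted by $N$.

\begin{theorem}\label{thm:main}
In the pair-counting model, \eb{} is PSPACE-complete. Moreover, for every
$\varepsilon\in(0,1)$, it is PSPACE-hard to distinguish $\br(S,T)\le1$ from
$\br(S,T)\ge N^{1-\varepsilon}$, even if $S$ and $T$ have minimum energy.
\end{theorem}

This gap is essentially the largest possible, because the barrier between two distinct
structures of minimum energy always lies between $1$ and $N/2$.

Hardness does not depend on the simplicity of the model. In Section~\ref{sec:prelim} we
define \emph{regular} energy functions. They include weighted pair counting, stacked-pair
models, and nearest-neighbor models satisfying three conditions on their loop energies.

\begin{theorem}\label{thm:regular}
For every regular energy function and every $\varepsilon\in(0,\frac12)$, it is PSPACE-hard to
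distinguish $\br(S,T)\le N^{\varepsilon}$ from $\br(S,T)\ge N^{1-\varepsilon}$. If the energy
is computable in polynomial time, \eb{} is PSPACE-complete.
\end{theorem}

The same construction gives long pathways. A strand has at most $3^N$ structures, so the
first bound below is optimal up to the constant in the exponent.

\begin{theorem}\label{thm:long}
\begin{enumerate}[(i)]
\item Fix $k\ge2$. In the pair-counting model without wobble pairs, there are arbitrarily
long strands with two structures $S,T$ of minimum energy such that $\br(S,T)\le2$ and every
pathway from $S$ to $T$ of barrier at most $k$ has length $2^{\Omega(N)}$.
\item Fix a regular energy function and $\varepsilon\in(0,\frac12)$. For some $\gamma>0$,
there are arbitrarily long strands with two structures $S,T$ such that
$\br(S,T)\le N^\varepsilon$ and every pathway from $S$ to $T$ of barrier less than
$N^{1-\varepsilon}$ has length at least $2^{N^\gamma}$.
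\end{enumerate}
\end{theorem}

Our starting point is the result of Bousquet and Joffard~\cite{BJ} that the reconfiguration
of dominating sets under token sliding is PSPACE-complete in circle graphs. Base pairs are
chords of a circle, and our reduction resembles theirs. In both, gadgets are drawn as overlapping intervals of a
line. A tight count, together with padding larger than the available slack, forces every
intermediate state to encode a solution of the source problem. A spare token then travels to
the place where a change is needed; here this token is an unpaired $\bC$.

Their gadgets cannot be reused, because they carry information along chords that cross each
other, which a structure forbids. We instead encode a path of a layered graph by non-crossing
intervals, and this already yields the following statement.

\begin{theorem}\label{thm:circle}
The reconfiguration of maximum independent sets is PSPACE-complete in circle graphs of
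bounded bandwidth, under both token sliding and token jumping.
\end{theorem}

We then write the intervals with four letters. Their extremities become runs of $\bA$ and
$\bU$. Between them we insert long runs of $\bC$ and $\bG$, which can all be paired only if
each $\bA$ chooses an intended partner. Long runs were also used to simulate a larger alphabet
by Chang~\cite{Chang}, in lower bounds for computing an optimal structure.
Table~\ref{tab:summary} compares Theorem~\ref{thm:main} with earlier results.

We leave two questions open. Does Theorem~\ref{thm:circle} hold in permutation graphs? Does
Theorem~\ref{thm:regular} hold when each unpaired base of a multiloop costs a constant? Such
energy functions need not be regular.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Strands & Pathways & Result\\
\hline
one & direct & NP-complete~\cite{MTSC}\\
one, two letters & arbitrary & barrier at most $2$ between optimal structures~\cite{MC}\\
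many & arbitrary & PSPACE-complete~\cite{Thachuk,TC}\\
\textbf{one, four letters} & \textbf{arbitrary} &
\textbf{PSPACE-complete, even for barrier 1}\\
\hline
\end{tabular}
\caption{The energy barrier problem. The last row is proved in this paper.}
\label{tab:summary}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Two pairs $\{i,j\}$ and $\{i',j'\}$ of points of a line \emph{cross} if $i<i'<j<j'$, up to
renaming. We use the same word for the intervals they span. In particular, two pairs with a
common extremity do not cross. Logarithms are in base $2$.

\paragraph{Structures.}
We fix an integer $\theta\ge0$, the \emph{minimum hairpin size}, and we fix whether wobble
pairs are allowed. A base pair is a pair $\{i,j\}$ of positions with $|i-j|>\theta$ whose
letters form an allowed pair. A \emph{helix} of a structure is a maximal subset of the form
$\{i,j\},\{i+1,j-1\},\dots,\{i+t,j-t\}$. A \emph{run} of a strand is a maximal factor made of
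equal letters. A \emph{shift} transforms a structure into another one by replacing a pair
$\{i,j\}$ with a pair $\{i,j'\}$. It is not a step of a pathway, but it can be performed as a
removal followed by an addition.

The \emph{defect} of a structure is the number of its unpaired letters $\bA$ and $\bG$. A
structure of defect $0$ is \emph{full}. Every pair contains exactly one letter of
$\{\bA,\bG\}$. Hence, in the pair-counting model, a full structure has minimum energy, and the
barrier of a pathway starting from a full structure is the largest defect along it.

\paragraph{Regular energy functions.}
An energy function is \emph{regular} if there are constants $\alpha,\beta,\kappa>0$ with the
following property. For every strand of length $N\ge2$ with $\rho$ runs, and every structure
$S$ with $h$ helices, $a$ paired letters $\bA$ and $g$ paired letters $\bG$,
\begin{align}
E(S)&\ge-\alpha a-\beta g-\kappa\rho\log N,\tag{R1}\\
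E(S)&\le-\alpha a-\beta g+\kappa(\rho+h)\log N\quad\text{if $S$ has no wobble pair.}\tag{R2}
\end{align}
This holds if each type of pair contributes a fixed negative energy, with $\bG\bU$ no stronger
than $\bG\bC$. It also holds if $-|S|\le E(S)\le-|S|+h$, as in the models that count
stackings or non-isolated pairs.

Let us turn to nearest-neighbor models. Each pair \emph{closes} a \emph{loop}, bounded by this
pair and by the outermost pairs that it encloses. The \emph{exterior loop} is bounded by the
outermost pairs of the structure. The \emph{degree} of a loop is its number of bounding pairs.
Consider a non-exterior loop of degree $2$, bounded by $\{i,j\}$ and $\{i',j'\}$ with
$i<i'<j'<j$. It is a \emph{stack} if $i'=i+1$ and $j'=j-1$. It is \emph{plain} if the letters
from $i$ to $i'$ are all equal and the letters from $j'$ to $j$ are all equal.

\begin{lemma}\label{lem:nn}
Suppose that $E(S)$ is the sum of the energies of the loops of $S$, and that for some
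$\alpha,\beta>0$:
\begin{enumerate}[(i)]
\item a loop of degree $d$ has energy $O((d+1)\log N)$ in absolute value;
\item a plain stack has energy $-\alpha$ if its pairs are $\bA\bU$, and $-\beta$ if they are
$\bG\bC$;
\item a plain loop has energy at least $-\alpha$ if its pairs are $\bA\bU$, and at least
$-\beta$ otherwise.
\end{enumerate}
Then $E$ is regular.
\end{lemma}
\begin{proof}
There are $\rho-1$ places where two consecutive letters differ, and each lies on exactly one
loop. Every non-exterior loop of degree at most $2$ that is not plain contains such a place,
so there are fewer than $\rho$ of these loops. The loops form a tree whose edges are the
pairs, and this tree has at most $\rho$ leaves. Its nodes of degree at least $3$ thus have
total degree at most $3\rho$. By (i), the loops that are not plain contribute $O(\rho\log N)$
in absolute value. Distinct plain loops are closed by distinct pairs, so (iii) gives (R1).

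All pairs but $h$ close a stack, fewer than $\rho$ stacks are not plain, and at most $h$ plain
loops are not stacks. So (i) and (ii) give (R2).
\end{proof}

These conditions are inspired by the Turner model~\cite{TM}. We have not checked them against
a published table of parameters, and we make no claim about any particular table.

\paragraph{Words.}
Let $H$ be a digraph, possibly with loops, whose vertices are called letters. An
\emph{$H$-word} is a word in which any two consecutive letters form an arc of $H$. For two
$H$-words $x,y$ of the same length, $\dist(x,y)$ is the least number of single-letter changes
needed to transform $x$ into $y$ through $H$-words, or $\infty$ if this is impossible. We
reduce from the following problem.

\begin{theorem}[Wrochna~\cite{Wrochna}]\label{thm:wrochna}
There is a digraph $H$ such that deciding whether two given $H$-words $x,y$ of equal length
satisfy $\dist(x,y)<\infty$ is PSPACE-complete.
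\end{theorem}

In Sections~\ref{sec:circle} and~\ref{sec:strand}, $H$ is any fixed digraph with $\sigma$
letters, and $x,y$ are $H$-words of length $n\ge1$.

\section{PSPACE-hardness for independent sets in circle graphs}\label{sec:circle}

We first encode $H$-words by non-crossing intervals. Consider the layered digraph in which
layer $0$ is $\{s\}$, layer $n+1$ is $\{t\}$, and for $1\le i\le n$ layer $i$ contains a
vertex $(i,a)$ for each letter $a$. Its \emph{short arcs} go from $s$ to all of layer $1$,
from $(i,a)$ to $(i+1,b)$ whenever $ab$ is an arc of $H$, and from all of layer $n$ to $t$.
The $H$-words $z$ of length $n$ correspond bijectively to the $s$--$t$ paths $P_z$ made of
short arcs.

Delete the vertices that cannot be reached from $s$. Then add a \emph{long arc} $uw$ whenever
there are short arcs $uv$ and $vw$. Number the vertices $0,\dots,m$ layer by layer, so that
$s=0$ and $t=m$. Every arc $uv$ satisfies $0<v-u<3\sigma$, and all in-degrees and out-degrees
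are at most $2\sigma$.

We now place colored points on a line from left to right. For $v=0,\dots,m$ in this order, we
place:
\begin{itemize}
\item a point $r_v$ of color $v$, unless $v=s$;
\item for each arc $uv$, by \emph{decreasing} $u$, a point $p_{uv}$ of color $u$;
\item a point $c_v$ of color $v$, called a \emph{center}, unless $v=t$.
\end{itemize}
An \emph{interval} joins a center to another point of the same color. The intervals of color
$u$ are thus $I_{uv}=[c_u,p_{uv}]$ for each arc $uv$ and, if $u\notin\{s,t\}$, the \emph{rest
interval} $I_{uu}=[r_u,c_u]$. See Figure~\ref{fig:intervals}. Since every vertex but $s$ has
an in-neighbor, we have:

\begin{remark}\label{rk:points}
The number $K$ of points is $\Theta(n)$. The colors of two consecutive points are distinct
and differ by less than $3\sigma$.
\end{remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.9]
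\draw[gray] (-0.4,0)--(11.4,0);
\foreach \a/\b in {0/c_u,1.2/r_v,2.2/p_{uv},3.2/c_v,4.6/r_{v'},5.6/p_{uv'},6.6/c_{v'},8/r_w,9/p_{v'w},10/p_{vw},11/p_{uw}}
 {\fill (\a,0) circle (1.5pt); \node[below] at (\a,0) {$\b$};}
\draw[|-|,thick] (0,0.4)--node[above]{$I_{uv}$}(2.2,0.4);
\draw[|-|,thick] (4.6,0.4)--node[above]{$I_{v'v'}$}(6.6,0.4);
\draw[|-|,thick] (3.2,1.1)--node[above]{$I_{vw}$}(10,1.1);
\draw[|-|,dashed] (0,1.8)--node[above]{$I_{uw}$}(11,1.8);
\draw[|-|,dashed] (1.2,-0.9)--node[below]{$I_{vv}$}(3.2,-0.9);
\draw[|-|,dashed] (6.6,-0.9)--node[below]{$I_{v'w}$}(9,-0.9);
\draw[|-|,dashed] (0,-1.6)--node[below]{$I_{uv'}$}(5.6,-1.6);
\end{tikzpicture}
\caption{The intervals for two paths $uvw$ and $uv'w$ of short arcs, with $v<v'$. The solid
intervals encode the first path and the lower ones encode the second.}
\label{fig:intervals}
\end{figure}

\begin{lemma}\label{lem:cross}
The crossing pairs of intervals are exactly:
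\begin{enumerate}[(a)]
\item $I_{uv}$ and $I_{vv}$, where $uv$ is an arc and $v\ne t$;
\item $I_{uv}$ and $I_{u'v'}$, where $uv$ and $u'v'$ are arcs with $u<u'<v<v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The only points strictly inside $I_{vv}$ are the points $p_{uv}$, and $c_u<r_v$ for each of
them. This gives (a). Two arcs with the same tail give intervals with a common extremity. For
arcs $uv$ and $u'v'$ with $u<u'$, the intervals cross if and only if
$c_{u'}<p_{uv}<p_{u'v'}$. The first inequality means $u'<v$. The second one means $v<v'$,
because $p_{u'v}<p_{uv}$ when $v=v'$.
\end{proof}

A \emph{configuration} is a set of pairwise non-crossing intervals containing at least one
interval of each color $0,\dots,m-1$. It is \emph{simple} if it contains exactly one of each.
A \emph{move} transforms a simple configuration into another one by replacing an interval with
an interval of the same color. For an $H$-word $z$ of length $n$, let $X_z$ consist of the
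intervals of the arcs of $P_z$ and the rest intervals of the vertices outside $P_z$. By
Lemma~\ref{lem:cross}, $X_z$ is a simple configuration.

\begin{lemma}\label{lem:moves}
If $\dist(x,y)<\infty$, then a sequence of moves transforms $X_x$ into $X_y$.
\end{lemma}
\begin{proof}
We may assume that $P_y$ is obtained from $P_x$ by replacing a subpath $uvw$ with $uv'w$. We
perform the four moves
\[
I_{uv}\leadsto I_{uw},\qquad I_{vw}\leadsto I_{vv},\qquad
I_{v'v'}\leadsto I_{v'w},\qquad I_{uw}\leadsto I_{uv'} .
\]
After each of them, the arcs in use between $u$ and $w$ are respectively $\{uw,vw\}$,
$\{uw\}$, $\{uw,v'w\}$ and $\{uv',v'w\}$. All other arcs in use lie before $u$ or after $w$,
so there is no crossing of type (b). The head of an arc in use never has its rest interval, so
there is none of type (a).
\end{proof}

For the converse, we need to read a word from an arbitrary configuration $X$. Call $uv$ an
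\emph{arc of $X$} if $I_{uv}\in X$. A vertex is \emph{active} if it can be reached from $s$
along arcs of $X$. An $H$-word $z$ of length $n$ \emph{fits} $X$ if $P_z$ contains all the
active vertices.

\begin{lemma}\label{lem:fit}
Some $H$-word fits $X$, and any two $H$-words that fit $X$ are at distance at most $n$.
\end{lemma}
\begin{proof}
Every active vertex $v\ne t$ is the tail of an arc of $X$. Indeed, $X$ contains an interval of
color $v$. It is not a rest interval, since $s$ has none and any other active vertex is the
head of an arc of $X$. It follows that the arcs of $X$ contain an $s$--$t$ path $P$.

Suppose that a layer contains two active vertices $v<v'$. Then $X$ has arcs $uv'$ and $vw$,
and $u<v<v'<w$, which is a crossing of type (b). So each layer has at most one active vertex.

Suppose now that $u$ and $v$ are active, in layers $i$ and $i+1$. We show that $uv$ is a short
arc. There are arcs $uw$ and $u'v$ of $X$ with $w$ and $u'$ active. If one of them is short,
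it is $uv$ by uniqueness. Otherwise $u'<u<v<w$, which is again a crossing.

Finally, if layer $i$ has no active vertex, then $P$ jumps over it with a long arc $uw$. So
$u$ and $w$ are the active vertices of layers $i-1$ and $i+1$, and there is at least one
vertex $v$ such that $uv$ and $vw$ are short arcs. The words that fit $X$ are exactly those
obtained by choosing such a vertex $v$ independently in each layer with no active vertex.
These choices can be changed one at a time.
\end{proof}

\begin{lemma}\label{lem:decode}
Let $X_0=X_x,X_1,\dots,X_\ell=X_y$ be configurations such that any two consecutive ones are
comparable for inclusion. Then $\dist(x,y)\le n(\ell+1)$.
\end{lemma}
\begin{proof}
If $X\subseteq X'$, every word that fits $X'$ also fits $X$. So for $1\le i\le\ell$ some word
$z_i$ fits both $X_{i-1}$ and $X_i$. Put $z_0=x$ and $z_{\ell+1}=y$. For $0\le i\le\ell$, both
$z_i$ and $z_{i+1}$ fit $X_i$, and Lemma~\ref{lem:fit} applies.
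\end{proof}

Recall that token jumping replaces one vertex of an independent set by another vertex, and
that token sliding also requires these two vertices to be adjacent.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $\mathcal G$ be the graph on the intervals in which two intervals are adjacent if they
cross or have the same color. To see that it is a circle graph, close the line into a circle.
Consider a center whose chords end at $b_1,\dots,b_k$, in clockwise order from this center.
Replace it by $k$ nearby points in clockwise order, and join the $i$-th one to $b_i$. These
chords now cross pairwise and nothing else changes. Each color has at most $2\sigma+1$
intervals, and the colors of adjacent intervals differ by less than $3\sigma$. So
$\mathcal G$ has bounded bandwidth.

The $m$ colors partition $\mathcal G$ into cliques, so its maximum independent sets are the
simple configurations. Between such sets, jumps, slides and moves are the same thing. If $X$
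and $X'$ differ by a move, then $X\cup X'$ is a configuration. By Lemmas~\ref{lem:moves}
and~\ref{lem:decode}, $X_x$ can thus be reconfigured into $X_y$ if and only if
$\dist(x,y)<\infty$. Hardness follows from Theorem~\ref{thm:wrochna}. The problem is in
PSPACE by Savitch's theorem~\cite{Savitch}, since a sequence can be guessed step by step.
\end{proof}

\section{PSPACE-hardness for a single strand}\label{sec:strand}

We now turn the colored points of Section~\ref{sec:circle} into a strand. The construction has
two parameters. The first is an integer $W\ge\max(1,\theta)$, which will be a lower bound on
the barrier of negative instances. The second is $\delta\in\{0,1\}$. We take $\delta=1$
everywhere except in the proof of Theorem~\ref{thm:long}(i), and $\delta=0$ is only used when
wobble pairs are forbidden.

\subsection{The reduction.}

Let $\chi_1,\dots,\chi_K$ be the colors of the points from left to right, and put
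$\chi_{K+1}=\chi_1$. For $1\le k\le K$, define
\[
d_k=M(\chi_{k+1}-\chi_k)+\delta,\qquad\text{where } M=2\delta K+1 .
\]
The \emph{charge} of a set of positions is its number of letters $\bC$ minus its number of
letters $\bG$. Let $R_k$ be $\bC^{d_k}$ if $d_k\ge0$ and $\bG^{-d_k}$ otherwise, so that $R_k$
has charge $d_k$. Let $Y_k$ be $\bA$ if the $k$-th point is a center and $\bU$ otherwise. We
set
\[
\omega_1=Y_1R_1\,Y_2R_2\cdots Y_KR_K ,
\]
and we denote its length by $L$. By Remark~\ref{rk:points}, $n\le L=O(nM)$. So $L=O(n)$ if
$\delta=0$, and $L=O(n^2)$ if $\delta=1$.

The strand of the reduction is $\omega_W$, obtained by replacing each position $i$ of
$\omega_1$ with a \emph{block} of $W$ positions $i_1<\dots<i_W$ carrying the same letter. Its
length is $N=WL$. We keep the names $Y_k$ and $R_k$ for the corresponding factors of
$\omega_W$. The letters of $Y_k$ have \emph{color} $\chi_k$, and an $\bA\bU$ pair is
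\emph{monochromatic} if its two letters have the same color. For a structure $S$ of
$\omega_1$, let $S^W$ be the structure of $\omega_W$ obtained by replacing each pair $\{i,j\}$
with the $W$ nested pairs $\{i_a,j_{W+1-a}\}$, $1\le a\le W$.

By Remark~\ref{rk:points}, $R_k$ is non-empty for $k<K$. Hence no two consecutive letters of
$\omega_1$ form a Watson--Crick pair, and every Watson--Crick pair of $\omega_W$ encloses a
whole block. As $W\ge\theta$, we obtain:

\begin{remark}\label{rk:theta}
Every Watson--Crick pair of $\omega_W$ respects the minimum hairpin size.
\end{remark}

All the structures that we construct use only Watson--Crick pairs, so we can ignore $\theta$
from now on. The initial and final structures are defined after Lemma~\ref{lem:two}.

\subsection{Basic properties of $\omega_W$}

A pair between $Y_k$ and $Y_l$, with $k<l$, encloses $R_k,\dots,R_{l-1}$. The charges inside
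and outside this pair are therefore
\begin{equation}\label{eq:charge}
W\big(M(\chi_l-\chi_k)+\delta(l-k)\big)\qquad\text{and}\qquad
W\big(M(\chi_k-\chi_l)+\delta(K-l+k)\big).
\end{equation}

Let $F$ be a set of pairwise non-crossing monochromatic $\bA\bU$ pairs, not necessarily
disjoint. Two positions carrying $\bC$ or $\bG$ are in the same \emph{region} of $F$ if each
pair of $F$ encloses both or neither of them.

\begin{lemma}\label{lem:regions}
Every region of $F$ has positive charge if $\delta=1$, and charge zero if $\delta=0$.
Moreover, if $Q$ is a set of $\bG\bC$ pairs, then $F\cup Q$ is non-crossing if and only if
each pair of $Q$ lies in one region and no two pairs in the same region cross.
\end{lemma}
\begin{proof}
Call a set of $j$ factors $R_k$ \emph{balanced} if its charge is $W\delta j$. The set of all
factors is balanced. By~\eqref{eq:charge}, so is the set of factors enclosed by a pair of $F$.
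Any two of these sets are nested or disjoint. A region is obtained from one of them by
removing some pairwise disjoint smaller ones, so it is balanced too. This proves the first
statement.

A $\bG\bC$ pair crosses no pair of $F$ if and only if it lies in one region. If two pairs lie
in different regions, some pair of $F$ encloses one of them and no position of the other, so
they do not cross.
\end{proof}

Each region can thus be treated as an independent word over $\{\bC,\bG\}$. A \emph{cover} of
such a word is a set of disjoint non-crossing $\bG\bC$ pairs that contains every $\bG$. The
next lemma says that one spare $\bC$ is enough to rearrange a cover. Its part (iii) is known,
see Mathieson and Condon~\cite{MC} and Black, Drellich and Tymoczko~\cite{BDT}.

\begin{lemma}\label{lem:two}
Let $z$ be a word over $\{\bC,\bG\}$ of non-negative charge.
\begin{enumerate}[(i)]
\item The word $z$ has a cover.
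\item If the charge is positive, any two covers are linked by a sequence of shifts.
\item If the charge is zero, any two covers are linked by a pathway of defect at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pair of adjacent positions crosses nothing. Once such a pair is formed, we may delete its
two positions and continue in the shorter word, which has the same charge.

\smallskip\noindent\textbf{Proof of (i).}
If $z$ contains a $\bG$, it contains a $\bG$ adjacent to a $\bC$. We pair them, delete them
and repeat.

\smallskip\noindent\textbf{Proof of (ii).}
We first show that shifts can make any given position $c$ carrying $\bC$ unpaired. Let $e$ be
an unpaired $\bC$ closest to $c$; there is one since the charge is positive. We use induction
on $|z|$ and then on $|e-c|$. If $e=c$ we are done. Otherwise let $e'$ be the neighbor of $e$
on the side of $c$. It is paired, by the choice of $e$. If $e'$ carries $\bC$, we replace $e'$
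by $e$ in its pair. This creates no crossing, and $e'$ becomes an unpaired $\bC$ closer to
$c$. If $e'$ carries $\bG$, we replace its pair by $\{e,e'\}$ and delete these two positions,
neither of which is $c$. In both cases the induction hypothesis applies.

Now take two covers. If $z$ has no $\bG$, both are empty. Otherwise choose adjacent positions
$g$ and $c$ carrying $\bG$ and $\bC$. In each cover, we make $c$ unpaired and then replace the
pair of $g$ by $\{g,c\}$. We delete $g$ and $c$ and conclude by induction, since shifts are
reversible.

\smallskip\noindent\textbf{Proof of (iii).}
Assume $z$ is non-empty, and fix a position $g$ carrying $\bG$. Remove the pair of $g$ from
both covers. We obtain two covers of the word $z$ deprived of $g$, whose charge is $1$. We
apply (ii), performing each shift as a removal followed by an addition.
\end{proof}

We can now finish the reduction. A simple configuration $X$ is, in the obvious way, a
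structure $F(X)$ of $\omega_1$. It pairs every $\bA$ and consists of monochromatic pairs. By
Lemmas~\ref{lem:regions} and~\ref{lem:two}(i) with $W=1$, we can add $\bG\bC$ pairs to
$F(X_x)$ and $F(X_y)$ in polynomial time to get full structures $T_x$ and $T_y$ of
$\omega_1$. The initial and final structures are
\[
S_x=T_x^W\qquad\text{and}\qquad S_y=T_y^W .
\]
They are full and have at most $L/2$ helices. The next lemma transfers shifts from $\omega_1$
to $\omega_W$, by the mechanism known as branch migration.

\begin{lemma}\label{lem:lift}
Let $S$ and $T$ be Watson--Crick structures of $\omega_1$ that differ by a shift. Then $W$
shifts transform $S^W$ into $T^W$, using only pairs of $S^W\cup T^W$. Every structure of the
resulting pathway has at most $|S|+1$ helices.
\end{lemma}
\begin{proof}
Say that $\{i,j\}\in S$ is replaced by $\{i,j'\}\in T$. Place the positions clockwise on a
circle. Up to exchanging $S$ and $T$, we may assume that $i,j,j'$ appear in this cyclic order.
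For $a=1,\dots,W$ in turn, replace $\{i_a,j_{W+1-a}\}$ by $\{i_a,j'_{W+1-a}\}$.

If $a<b$, the pairs $\{i_a,j'_{W+1-a}\}$ and $\{i_b,j_{W+1-b}\}$ do not cross, because their
positions appear in the cyclic order $i_a,i_b,j_{W+1-b},j'_{W+1-a}$. No other crossing can
occur, since $S$ and $T$ are structures. At any time, the pairs coming from one pair of
$S\cup T$ lie in a single helix, and $|S\cup T|=|S|+1$.
\end{proof}

\subsection{Safeness of the reduction.}

We begin with positive instances.

\begin{lemma}\label{lem:yes}
If $\dist(x,y)<\infty$, there is a pathway from $S_x$ to $S_y$ without wobble pairs in which:
\begin{enumerate}[(i)]
\item every structure has defect at most $2$, if $\delta=0$;
\item every structure has defect at most $1$ and at most $L$ helices, if $\delta=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The moves of Lemma~\ref{lem:moves} are shifts in $\omega_1$. By Lemma~\ref{lem:lift}, there
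are structures $F_0,\dots,F_\ell$ of $\omega_W$, with $F_0=F(X_x)^W$ and $F_\ell=F(X_y)^W$,
such that consecutive ones differ by a shift. Each of them pairs every $\bA$ and consists of
monochromatic $\bA\bU$ pairs.

For $1\le j\le\ell$, the set $F_{j-1}\cup F_j$ is non-crossing, since the two exchanged pairs
share a position. Apply Lemmas~\ref{lem:regions} and~\ref{lem:two}(i) to this set. We get a
set $Q_j$ of $\bG\bC$ pairs such that $F_{j-1}\cup Q_j$ and $F_j\cup Q_j$ are both full
structures. Let $Q_0$ and $Q_{\ell+1}$ be the sets of $\bG\bC$ pairs of $S_x$ and $S_y$. We
visit in order
\[
S_x=F_0\cup Q_0,\quad F_0\cup Q_1,\quad F_1\cup Q_1,\quad F_1\cup Q_2,\quad\dots,\quad
F_\ell\cup Q_{\ell+1}=S_y .
\]
Passing from $F_{j-1}\cup Q_j$ to $F_j\cup Q_j$ is a single shift. To pass from $F_j\cup Q_j$
to $F_j\cup Q_{j+1}$, we treat the regions of $F_j$ one after the other. By
Lemma~\ref{lem:regions}, both $Q_j$ and $Q_{j+1}$ induce a cover of each region. If
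$\delta=0$, Lemma~\ref{lem:two}(iii) applies, and this proves (i).

If $\delta=1$, Lemma~\ref{lem:two}(ii) applies, so the whole transformation is a sequence of
shifts between full structures. We use this fact with $W=1$, which links $T_x$ to $T_y$ by
shifts in $\omega_1$, and we apply Lemma~\ref{lem:lift} to each of these shifts. The resulting
pathway of $\omega_W$ has defect at most $1$, and its structures have at most $L/2+1\le L$
helices.
\end{proof}

In the other direction, the pathway may use any allowed pairs, including wobble pairs when
$\delta=1$.

\begin{lemma}\label{lem:no}
If there is a pathway of length $\ell$ from $S_x$ to $S_y$ in which every structure has defect
less than $W$, then $\dist(x,y)\le n(\ell+1)$.
\end{lemma}
\begin{proof}
Let $S$ be a structure of defect less than $W$.

\begin{claim}\label{cl:mono}
Every $\bA\bU$ pair of $S$ is monochromatic.
\end{claim}
\begin{proofclaim}
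Suppose that a pair of $S$ joins $Y_k$ and $Y_l$ with $\chi_k\ne\chi_l$.
By~\eqref{eq:charge}, one side of this pair has charge at most
$-W(M-\delta K)=-W(\delta K+1)$. A $\bG$ on this side can only be paired with a $\bC$ on the
same side or, if $\delta=1$, with one of the at most $WK$ letters $\bU$. So at least $W$
letters $\bG$ are unpaired, a contradiction.
\end{proofclaim}

By Claim~\ref{cl:mono}, every $\bA\bU$ pair of $S$ joins the blocks of a center and of another
point of the same color. These two points are the extremities of an interval. Let $X(S)$ be
the set of intervals obtained in this way.

\begin{claim}
The set $X(S)$ is a configuration.
\end{claim}
\begin{proofclaim}
Two crossing intervals of $X(S)$ would give two crossing pairs of $S$. The block of each
center has $W$ letters $\bA$, and fewer than $W$ of them are unpaired. As $\bA$ only pairs
with $\bU$, the set $X(S)$ has an interval of the color of this center.
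\end{proofclaim}

We have $X(S_x)=X_x$ and $X(S_y)=X_y$, and $S\subseteq S'$ implies $X(S)\subseteq X(S')$. So
the pathway gives a sequence of configurations to which Lemma~\ref{lem:decode} applies.
\end{proof}

The two hardness results now follow by choosing $W$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A pathway can be guessed one structure at a time, so \eb{} is in PSPACE by Savitch's
theorem~\cite{Savitch}. For hardness, take $H$ from Theorem~\ref{thm:wrochna}, $\delta=1$ and
$W=\max(\theta,L^{\lceil1/\varepsilon\rceil})$. The instance $(\omega_W,S_x,S_y)$ is built in
polynomial time, and $W\ge(WL)^{1-\varepsilon}=N^{1-\varepsilon}$. The structures $S_x$ and
$S_y$ are full, so they have minimum energy. If $\dist(x,y)<\infty$, then
$\br(S_x,S_y)\le1$ by Lemma~\ref{lem:yes}. Otherwise $\br(S_x,S_y)\ge W$ by
Lemma~\ref{lem:no}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
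Take $H$ from Theorem~\ref{thm:wrochna}, $\delta=1$ and $W=L^{\lceil2/\varepsilon\rceil}$.
Then $L\le N^{\varepsilon/2}$ and $W\ge N^{1-\varepsilon/2}$. Instances of bounded size can be
solved directly, so we assume that $n$ is large, and in particular that $W\ge\theta$.

Let $E^*=-\alpha n_\bA-\beta n_\bG$, where $n_\bA$ and $n_\bG$ count the letters $\bA$ and
$\bG$ of $\omega_W$. Put $\eta=\kappa L\log N$. The strand has at most $L$ runs, so (R1) and
(R2) give
\[
E^*-\eta\le E(S_x)\le E^*+2\eta .
\]
By (R2), the structures of Lemma~\ref{lem:yes}(ii) have energy at most
$E^*+\max(\alpha,\beta)+2\eta$. Hence, if $\dist(x,y)<\infty$,
\begin{equation}\label{eq:yes}
\br(S_x,S_y)\le\max(\alpha,\beta)+3\eta\le N^\varepsilon .
\end{equation}
By (R1), every structure $S$ of defect at least $W$ satisfies
\begin{equation}\label{eq:no}
E(S)-E(S_x)\ge\min(\alpha,\beta)\,W-3\eta\ge N^{1-\varepsilon}.
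\end{equation}
If $\dist(x,y)=\infty$, every pathway from $S_x$ to $S_y$ contains such a structure, by
Lemma~\ref{lem:no}. This proves the gap. Taking $\varepsilon=\frac14$ and
$k=\lceil N^{1/4}\rceil$ shows that \eb{} is PSPACE-hard. Membership is proved as for
Theorem~\ref{thm:main}.
\end{proof}

\section{Exponentially long pathways}\label{sec:long}

Lemma~\ref{lem:no} bounds the length of a pathway from below, so it only remains to find
$H$-words that are far apart. We adapt a construction of Kami\'nski, Medvedev and
Milani\v{c}~\cite{KMM} for shortest paths.

\begin{lemma}\label{lem:counter}
There is a digraph $H$ such that, for every $q\ge2$, two $H$-words $x_q,y_q$ of length $2q-1$
satisfy $2^{q-1}\le\dist(x_q,y_q)<\infty$.
\end{lemma}
\begin{proof}
The letters are the digits $0,\dots,5$ and five symbols $e_0,\dots,e_4$. The arcs go from
$e_j$ to $j$ and to $j+1$, from $0$ to $e_0$ and to $e_4$, from $5$ to $e_2$, and from every
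digit to $e_1$ and to $e_3$. Let $x_1=0$ and $y_1=5$, and for $q\ge2$ let
$x_q=x_{q-1}e_00$ and $y_q=x_{q-1}e_45$. In an $H$-word digits and symbols alternate. So in
any transformation of $x_q$ with $q\ge2$, the odd positions always hold digits. The arcs from
a symbol to a digit form the list
\[
e_00,\ e_01,\ e_11,\ e_12,\ e_22,\ e_23,\ e_33,\ e_34,\ e_44,\ e_45,
\]
in which two entries differ in exactly one letter if and only if they are consecutive.

The word $x_1$ becomes $y_1$ in one step. To transform $x_q$ into $y_q$, we let the last two
letters run through the list. When they are $e_12$, we transform the prefix $x_{q-1}$ into
$y_{q-1}$ by induction. When they are $e_34$, we transform it back. The prefix then ends with
$0$, $5$ and $0$ when it is followed by $e_0$, $e_2$ and $e_4$ respectively, as required.

For the lower bound, we show by induction on $i$ that the digit at position $2i-1$ needs at
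least $2^{i-1}$ steps to go from $0$ to $5$ or from $5$ to $0$. This is clear for $i=1$. For
$i\ge2$, the letters at positions $2i-2$ and $2i-1$ have to traverse the whole list. So
position $2i-2$ holds $e_0,e_2,e_4$ at three moments, in this order or in the reverse one. At
these moments position $2i-3$ holds $0,5,0$, which takes at least $2\cdot2^{i-2}$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We apply the reduction to $x=x_q$ and $y=y_q$, with $n=2q-1$ large. By Lemmas~\ref{lem:no}
and~\ref{lem:counter}, every pathway from $S_x$ to $S_y$ whose defect stays below $W$ has
length at least $2^{q-1}/n-1=2^{\Omega(n)}$.

For (i), take $\delta=0$ and $W=\max(\theta,k+1)$, so that $N=\Theta(n)$. The structures $S_x$
and $S_y$ are full, and $\br(S_x,S_y)\le2$ by Lemma~\ref{lem:yes}(i). Along a pathway of
barrier at most $k$, the defect stays below $W$.

For (ii), take $\delta=1$ and $W=L^{\lceil2/\varepsilon\rceil}$, so that $N$ is polynomial in
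$n$. By~\eqref{eq:yes}, $\br(S_x,S_y)\le N^\varepsilon$. By~\eqref{eq:no}, the defect stays
below $W$ along a pathway of barrier less than $N^{1-\varepsilon}$. The length of such a
pathway is thus $2^{\Omega(n)}$, which is at least $2^{N^\gamma}$ for a small enough constant
$\gamma>0$.
\end{proof}

\end{document}
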